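\documentclass[a4paper,USenglish,cleveref,thm-restate,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\title{Weighted Steiner Tree with Few Steiner Vertices in Planar Graphs and Beyond}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Fixed parameter tractability}
\keywords{Steiner tree, representative families, excluded topological minor}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\sav}{\mathrm{sav}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Steiner Tree} asks for a cheapest tree through a given set of \emph{terminals} in an edge-weighted graph. We allow any number of terminals and parameterize by the number~$p$ of non-terminals, or \emph{Steiner vertices}, that the tree may use. This version is W[2]-hard in general. It is fixed-parameter tractable on unweighted graphs and digraphs that exclude a topological minor, but to our knowledge the weighted case was open even for planar graphs.

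Our main result is a deterministic exact algorithm for arbitrary nonnegative weights. It runs in time~$2^{\Oh(p^3)}\poly(n)$ on every class of undirected graphs that excludes a topological minor. It suffices that the graph has no large subdivided biclique whose branch vertices are Steiner vertices and whose subdivision vertices are terminals. The algorithm keeps representative families of bounded size, although a partial solution may be attached to arbitrarily many terminals.

We also show that the result does not extend to digraphs: with weights, \textsc{Directed Steiner Tree} is W[1]-hard for the parameter~$p$ already at maximum degree six.
\end{abstract}

\section{Introduction}

An instance of \textsc{Steiner Tree} consists of an undirected graph~$G$, nonnegative integer edge weights~$w$, and a nonempty set~$K$ of \emph{terminals}. A solution is a tree in~$G$ that contains~$K$, and we want to minimize its weight. The vertices outside~$K$ are called \emph{Steiner vertices}. Once we know which Steiner vertices to use, the problem becomes a minimum spanning tree computation.

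A problem is fixed-parameter tractable (FPT) for a parameter~$k$ if it can be solved in time~$f(k)\poly(n)$, where~$f$ is computable and~$n$ is the bit length of the input. Dreyfus and Wagner~\cite{DW} showed that \textsc{Steiner Tree} is FPT for the number of terminals. We consider the complementary parameter. In \textsc{$p$-Steiner Tree} the input also contains an integer~$p$, and we want a cheapest solution among those with at most~$p$ Steiner vertices. Brute force takes time~$n^{p+\Oh(1)}$, and the problem is W[2]-hard even with unit weights (see~\cite{Dvorak,Jones}).

Three ways around this hardness are known. The first is to take sparse \emph{unweighted} graphs. The planar case is FPT by a folklore argument and has a polynomial kernel~\cite{Suchy}. Jones, Lokshtanov, Ramanujan, Saurabh, and Such\'y~\cite{Jones} gave an FPT algorithm for all graphs, and even digraphs, that exclude a topological minor. The second is to approximate. Dvo\v{r}\'ak et al.~\cite{Dvorak} gave a parameterized approximation scheme for weighted graphs, whose output may use more than~$p$ Steiner vertices. The third is to bound the number~$b$ of solution \emph{edges} at Steiner vertices. Bhore, Kisfaludi-Bak, Marx, and Odak~\cite{BKMO} recently gave an exact algorithm for this parameter when~$G[K]$ is connected. It is single-exponential in~$b$ and polynomial in the size of~$G$ and the largest weight. They also solved the discrete Euclidean problem in fixed dimension, where~$b=\Oh(p)$, in time~$2^{\Oh(p\log p)}\poly(n)$.

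These results leave open whether the weighted problem can be solved exactly in FPT time on planar graphs. With unit weights, every edge between two terminals belongs to some optimal solution and can be contracted. As Dvo\v{r}\'ak et al.\ point out, this fails with weights. Nor is~$b$ bounded in terms of~$p$: the center of a wheel can replace any number of edges of the rim. We answer this question, and more generally determine whether the theorem of Jones et al.\ extends to weights. It does for undirected graphs and, unless FPT${}={}$W[1], it does not for digraphs.

\subparagraph*{Undirected graphs}
Our algorithm needs only one kind of subgraph to be absent. We say that a Steiner vertex \emph{touches} a set of terminals if it has a neighbor in that set.

\begin{definition}[Linked biclique]
A \emph{linked biclique of order~$h$} in~$(G,K)$ consists of distinct Steiner vertices~$a_1,\dots,a_h,b_1,\dots,b_h$ and pairwise disjoint sets~$C_{ij}\subseteq K$ for~$1\le i,j\le h$, such that~$G[C_{ij}]$ is connected and both~$a_i$ and~$b_j$ touch~$C_{ij}$.
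\end{definition}

\begin{restatable}{theorem}{thmmain}\label{thm:main}
\textsc{$p$-Steiner Tree} can be solved deterministically in time~$2^{\Oh(p^3h^5)}\poly(n)$, where~$h$ is the least positive integer such that~$(G,K)$ has no linked biclique of order~$h$.
\end{restatable}

The weights are written in binary, the degree of the polynomial is an absolute constant, and~$h$ need not be given. Edges between two Steiner vertices do not affect~$h$, so they are unrestricted.

\begin{restatable}{corollary}{corclasses}\label{cor:classes}
\textsc{$p$-Steiner Tree} can be solved in time~$2^{\Oh(p^3t^{10})}\poly(n)$ on graphs that exclude the complete graph on~$t$ vertices as a topological minor. In particular, it can be solved in time~$2^{\Oh(p^3)}\poly(n)$ on planar graphs and on every proper minor-closed class.
\end{restatable}

Hence the problem is FPT on every class closed under topological minors, apart from the class of all graphs, on which it is W[2]-hard.

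\subparagraph*{Directed graphs}
In the directed problem one terminal is the root. We want a cheapest out-arborescence from the root that contains all terminals and at most~$p$ Steiner vertices. On general weighted digraphs it is even W[1]-hard to approximate~\cite{Dvorak}. We show that the exact problem stays hard at bounded degree, where the unweighted problem is FPT~\cite{Jones}.

\begin{restatable}{theorem}{thmdirected}\label{thm:directed}
Weighted \textsc{Directed $p$-Steiner Tree} is W[1]-hard for the parameter~$p$, even if the weights are polynomially bounded and each vertex is incident with at most six arcs.
\end{restatable}

Jones et al.\ also handle unweighted graphs of bounded degeneracy in which the terminals form an independent set. \cref{prop:degenerate} shows that this case becomes W[1]-hard with weights as well.

\subparagraph*{Techniques}
We build a solution from \emph{fragments}, which are small subgraphs on Steiner vertices, and we keep only a representative family of them. This is the approach of Monien~\cite{Monien} and Fomin et al.~\cite{FLPS}, and of the rank-based algorithms of Bodlaender et al.~\cite{BCKN}. The difficulty is that a fragment has no small boundary. It can compete with the rest of the solution for many of the terminal clusters that Kruskal's algorithm forms, and at many different weight levels.

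Given a large family of disjoint fragments, we choose a \emph{core} of bounded size that meets every cluster touched by a sizable fraction of the family. We then estimate costs by ignoring competition for clusters that avoid the core. The estimate never exceeds the true cost. Unless the rest of the solution uses one of boundedly many exceptional Steiner vertices, the estimate is exact for most fragments of the family, and it is determined by a bounded number of connections to the core. A rank argument shows that few fragments are ever needed to minimize it. We repeatedly set these fragments aside, until one of those set aside must have an exact estimate. The exceptional vertices are handled by recursion.

The rank argument is a weighted form of Lov\'asz's exterior-algebra method~\cite{Lovasz}, in the spirit of valuated matroids~\cite{DressWenzel}. Bhore et al.~\cite{BKMO} prove a bound of this kind for partial solutions with few attachments, and they too work with Kruskal's clusters and a dynamic program over representative families. Their algorithms are faster than ours where they apply. What we add is the passage from unboundedly many attachments to boundedly many. Since our core is small, we can select representatives by exhaustive search, and the algebra appears only in the analysis.

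\subparagraph*{Organization}
\cref{sec:cores} introduces cores and proves the rank bound. \cref{sec:rep} constructs representative families. We prove \cref{thm:main} in \cref{sec:algorithm} and the hardness results in \cref{sec:hardness}. \cref{sec:conclusion} lists open problems.

We write~$[m]=\{1,\dots,m\}$ and denote by~$\cc(H)$ the number of components of a graph~$H$. A \emph{sunflower} is a family of sets in which all pairs have the same intersection, called the \emph{kernel}. We use the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}: among more than~$d!\,(m-1)^d$ distinct sets of size~$d$ there is a sunflower of~$m$ sets. It can be found in polynomial time~\cite{book}.

\section{Estimating the cost on a core}\label{sec:cores}

Fix an instance~$(G,w,K,p)$ with~$p\ge1$, and an integer~$h\ge1$. Nothing in this section assumes that linked bicliques are absent.

\subsection{Fragments and clusters}

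Let~$\Omega=1+\sum_{e\in E(G)}w(e)$. A \emph{level} is an integer~$\tau$ with~$0\le\tau<\Omega$. For a multigraph~$H$ with weights in~$\{0,\dots,\Omega\}$, let~$H_\tau$ be the spanning subgraph formed by the edges of weight at most~$\tau$, and put
\[
\mst(H)=\sum_{\tau=0}^{\Omega-1}\bigl(\cc(H_\tau)-1\bigr).
\]
If~$H$ is connected, this is the weight of a minimum spanning tree, because Kruskal's algorithm picks exactly~$\cc(H_\tau)-1$ edges heavier than~$\tau$. If~$H$ is disconnected, then~$\mst(H)\ge\Omega$. All sums over levels in this paper can be evaluated in polynomial time, since their terms change only at edge weights.

\begin{definition}[Fragment]
A \emph{fragment} is a subgraph~$X$ of~$G-K$. Let~$G\langle X\rangle$ be the graph on~$K\cup V(X)$ formed by~$E(X)$ and all edges of~$G[K\cup V(X)]$ with an end in~$K$. We put~$\cost(X)=\mst(G\langle X\rangle)$.
\end{definition}

Our task is to minimize~$\cost(X)$ over the fragments with at most~$p$ vertices. Indeed, a solution~$T$ gives a fragment~$T-K$ of cost at most~$w(T)<\Omega$. Conversely, a fragment of cost less than~$\Omega$ gives a solution of that weight.

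For the rest of this section, fix a set~$P$ of Steiner vertices, which we call \emph{pinned}. They stand for vertices known to be in the solution. All other Steiner vertices are \emph{free}. The \emph{base graph}~$B$ has vertex set~$K\cup P$ and contains the edges of~$G[K\cup P]$ with an end in~$K$. A \emph{cluster} is the vertex set of a component of~$B_\tau$ for some level~$\tau$. Any two clusters are disjoint or nested, so there are fewer than~$2|V(G)|$ of them. A cluster that avoids~$P$ is a set of terminals that is connected in~$G$.

\subsection{Cores}

\begin{definition}[Core]
A \emph{core} is a nonempty set~$Q$ with~$P\subseteq Q\subseteq K\cup P$. Its \emph{cells} are the maximal clusters disjoint from~$Q$. Two free vertices \emph{share a cell} if both touch the same cell.
\end{definition}

Fix a core~$Q$, and note that its cells are pairwise disjoint. At level~$\tau$, a vertex of~$Q$ \emph{reaches} the component of~$B_\tau$ that contains it. A free vertex \emph{reaches} every component of~$B_\tau$ that contains a terminal joined to it by an edge of weight at most~$\tau$. For distinct vertices~$x,y$, each of them free or in~$Q$, let~$d(x,y)$ be the least level at which they reach a common component, or~$\Omega$ if there is none. They then reach a common component at all higher levels too.

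The \emph{core edges} are the pairs~$xy$ in~$Q$, with weight~$d(x,y)$. For a fragment~$X$, the \emph{$X$-edges} are of two kinds:
\begin{itemize}
\item the edges of~$X$, with their weights in~$G$, and
\item the pairs~$xy$ in~$Q\cup V(X)$ with at least one free end, with weight~$d(x,y)$.
\end{itemize}
Call a component of~$B_\tau$ \emph{outer} if it avoids~$Q$. Let~$\gamma_\tau$ be the number of outer components, and let~$\sav_\tau(X)$ be the number of those that are reached at level~$\tau$ by a free vertex of~$X$. Let~$\gamma$ and~$\sav(X)$ be the sums of these numbers over all levels.

Let~$Y$ be a fragment with~$P\subseteq V(Y)$. We say that~$X$ \emph{fits}~$Y$ \emph{over~$P$} if~$V(X)\cap V(Y)\subseteq P$. In that case, let~$\Gamma(X,Y)$ be the connected multigraph on~$Q\cup V(X)\cup V(Y)$ formed by the core edges, the $X$-edges, and the $Y$-edges. Our estimate for~$\cost(X\cup Y)$ is
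\[
\est(X,Y)=\gamma-\sav(X)-\sav(Y)+\mst(\Gamma(X,Y)).
\]

\begin{lemma}\label{lem:estimate}
If~$X$ fits~$Y$, then~$\est(X,Y)\le\cost(X\cup Y)$. Equality holds if no free vertex of~$X$ shares a cell with a free vertex of~$Y$.
\end{lemma}
\begin{proof}
Write~$H=G\langle X\cup Y\rangle$ and~$\Gamma=\Gamma(X,Y)$, and fix a level~$\tau$. Call an outer component \emph{contested} if it is reached both by a free vertex of~$X$ and by a free vertex of~$Y$. Let~$z$ be the number of contested components. The outer components reached from neither fragment are components of~$H_\tau$, and there are~$\gamma_\tau-\sav_\tau(X)-\sav_\tau(Y)+z$ of them. Every other component of~$H_\tau$ contains a vertex of~$\Gamma$.

Two vertices of~$\Gamma$ are connected in~$H_\tau$ exactly if they are linked by a sequence of steps of two kinds. A step either follows an edge of~$X\cup Y$ of weight at most~$\tau$, or moves between two vertices that reach a common component of~$B_\tau$. Every edge of~$\Gamma_\tau$ is such a step. The only steps missing from~$\Gamma_\tau$ go between a free vertex~$x$ of~$X$ and a free vertex~$y$ of~$Y$.

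If the common component of~$x$ and~$y$ contains some~$q\in Q$, then~$\Gamma_\tau$ contains the path~$x,q,y$. Otherwise the component is contested. The free vertices of~$X$ that reach it form a clique in~$\Gamma_\tau$, and so do those of~$Y$. Hence one additional edge accounts for all steps through this component. Adding~$z$ edges lowers the number of components by at most~$z$, so
\[
\cc(H_\tau)\ge\gamma_\tau-\sav_\tau(X)-\sav_\tau(Y)+\cc(\Gamma_\tau),
\]
with equality if~$z=0$. Summing over all levels proves the inequality. A contested component lies in a cell touched from both fragments, which proves the second statement.
\end{proof}

\subsection{Sketches}

We next show that few connections to the core determine the estimate, provided that the following vertices are absent.

\begin{definition}[Heavy vertex]
A free vertex is \emph{heavy} if it touches~$h^2$ pairwise disjoint clusters that each meet~$Q$ and avoid~$P$. A fragment is \emph{light} if it has no heavy vertex.
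\end{definition}

Heaviness can be tested in polynomial time by counting the minimal touched clusters of this kind. For a set~$L$ of pairs in~$Q$, let~$\mu(L)$ be the least weight of a set of core edges that, together with~$L$, connects~$Q$. We identify forests with their edge sets. Two forests on~$Q$ are \emph{compatible} if they are disjoint and their union is a forest. Put
\[
r=3p(h^2+1)\qquad\text{and}\qquad\rho=2^{2r+1}.
\]

\begin{definition}[Sketch]
Let~$F$ be a forest on~$Q\cup V(X)$ that consists of at most~$r$ $X$-edges and in which every component meets~$Q$. Fix a forest~$L$ on~$Q$ that connects the same pairs of~$Q$ as~$F$ does. Let~$c$ be the weight of~$F$ minus~$\sav(X)$. We call~$(L,c)$ a \emph{sketch} of~$X$.
\end{definition}

Counting components shows that~$|L|=|F|-|V(X)\setminus P|\le r$.

\begin{lemma}\label{lem:sketch}
Suppose that~$X$ fits~$Y$. For all sketches~$(L,c)$ of~$X$ and~$(M,c')$ of~$Y$,
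\[
\est(X,Y)\le\gamma+c+c'+\mu(L\cup M).
\]
If~$X$ and~$Y$ are light and~$|V(X\cup Y)|\le3p$, then equality holds for some sketches in which~$L$ and~$M$ are compatible.
\end{lemma}
\begin{proof}
Take the forests behind the two sketches, together with core edges that attain~$\mu(L\cup M)$. They form a connected spanning subgraph of~$\Gamma(X,Y)$, which gives the inequality.

For the second statement, choose a minimum spanning tree~$T$ of~$\Gamma(X,Y)$ with as few edges as possible between free vertices and~$Q\setminus P$.

\begin{claim}
In~$T$, every free vertex has at most~$h^2$ neighbors in~$Q\setminus P$.
\end{claim}
\begin{claimproof}
Suppose that~$s$ has such neighbors~$q_1,\dots,q_j$ with~$j>h^2$, and put~$\tau_i=d(s,q_i)$. If~$i\ne i'$ and~$d(q_i,q_{i'})\le\tau_{i'}$, then replacing~$sq_{i'}$ by the core edge~$q_iq_{i'}$ contradicts the choice of~$T$. So~$d(q_i,q_{i'})>\max\{\tau_i,\tau_{i'}\}$ for all~$i\ne i'$. As~$j\ge2$, each~$\tau_i$ is therefore less than~$\Omega$. Let~$C_i$ be the component of~$B_{\tau_i}$ that contains~$q_i$. By the same inequality no two of these clusters are nested, so they are pairwise disjoint.

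Suppose that~$C_i$ contains a vertex~$x\in P$. Then~$d(s,x)\le\tau_i$ and~$d(x,q_i)\le\tau_i$. One of the edges~$sx$ and~$xq_i$ reconnects~$T-sq_i$, which again contradicts the choice of~$T$. Thus each~$C_i$ meets~$Q$, avoids~$P$, and is touched by~$s$. This makes~$s$ heavy, a contradiction.
\end{claimproof}

Every other non-core edge of~$T$ has both ends in~$V(X\cup Y)$, so there are fewer than~$3p$ of those. Hence~$T$ has at most~$r$ non-core edges. Split~$T$ into a set~$F_X$ of $X$-edges, a set~$F_Y$ of $Y$-edges, and a set~$F_Q$ of core edges. A path in~$T$ that starts at a free vertex of~$X$ uses only $X$-edges until it meets~$Q$. So~$F_X$ gives a sketch~$(L,c)$ of~$X$, and likewise~$F_Y$ gives a sketch~$(M,c')$ of~$Y$.

The sets~$L$, $M$, and~$F_Q$ together connect~$Q$, and~$|L|+|M|+|F_Q|=|Q|-1$. Therefore~$L$ and~$M$ are compatible, and~$\mu(L\cup M)$ is at most the weight of~$F_Q$. This gives~$\gamma+c+c'+\mu(L\cup M)\le\est(X,Y)$.
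\end{proof}

The next lemma is the rank bound (compare~\cite[Section~6]{BKMO}). It is essential that the bound does not depend on~$|Q|$.

\begin{lemma}\label{lem:rank}
Consider a list of pairs~$(L,c)$, where~$L$ is a forest on~$Q$ with at most~$r$ edges and~$c$ is an integer. For each forest~$M$ on~$Q$ with at most~$r$ edges, consider the entries in which~$L$ is compatible with~$M$. If there are any, select the first among them that minimizes~$c+\mu(L\cup M)$. Then at most~$\rho$ distinct entries are selected in total.
\end{lemma}
\begin{proof}
Assign to each selected entry one forest~$M$ for which it was selected. Fix~$a,b\le r$. Let~$(L_1,c_1),\dots,(L_m,c_m)$, in list order, be the selected entries with~$|L_i|=a$ whose assigned forest~$M_i$ has~$b$ edges. It suffices to prove~$m\le\binom{a+b}{a}$, because these binomial coefficients sum to at most~$\sum_{s=0}^{2r}2^s<\rho$. Assume that~$m\ge1$, and put~$s=a+b$ and~$\nu=|Q|-1$. Then~$s\le\nu$.

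Orient the pairs in~$Q$ arbitrarily. For a pair~$e$, let~$x_e\in\mathbb{Z}^\nu$ be its signed incidence vector, with the coordinate of one fixed vertex of~$Q$ removed. A sequence of~$\nu$ such vectors has nonzero determinant exactly if the pairs form a spanning tree. Take independent indeterminates~$t$ and~$\xi_{e,j}$, and work over the field of rational functions in them. Define
\[
y_j=\sum_e \xi_{e,j}\,t^{d(e)}x_e\quad(j\in[\nu-s]),\qquad
D(L,M)=\det\bigl((x_e)_{e\in L},(x_e)_{e\in M},y_1,\dots,y_{\nu-s}\bigr).
\]
Expand~$D(L,M)$ multilinearly in the vectors~$y_j$. Different terms carry different monomials in~$\xi$, so nothing cancels. Hence~$D(L,M)=0$ if~$L$ and~$M$ are not compatible. Otherwise the lowest power of~$t$ in~$D(L,M)$ is~$t^{\mu(L\cup M)}$.

Let~$A$ be the~$m\times m$ matrix with~$A_{ij}=t^{c_i}D(L_i,M_j)$. Divide column~$j$ by~$t^{c_j+\mu(L_j\cup M_j)}$. By the selection rule, all entries become polynomials, those with~$i<j$ are divisible by~$t$, and the diagonal entries are not. Setting~$t=0$ leaves a triangular matrix with nonzero diagonal. So~$A$ has rank~$m$.

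The vectors~$y_j$ are linearly independent, since~$D(L_1,M_1)\ne0$. Change to a basis whose last~$\nu-s$ vectors are~$y_1,\dots,y_{\nu-s}$. Up to a fixed nonzero factor, $D(L,M)$ is then the~$s\times s$ determinant formed by the first~$s$ coordinates of the vectors of~$L$ and~$M$. Laplace expansion along the~$a$ columns of~$L$ writes it as the inner product of two vectors of length~$\binom{s}{a}$. One depends only on~$L$ and the other only on~$M$. So~$A$ has rank at most~$\binom{s}{a}$.
\end{proof}

\section{Representative families of fragments}\label{sec:rep}

In this section we assume that~$(G,K)$ has no linked biclique of order~$h$. We mostly use this in the following form.

\begin{observation}\label{obs:common}
Given~$h^2$ pairwise disjoint sets of terminals that are each connected in~$G$, fewer than~$2h$ Steiner vertices touch all of them.
\end{observation}

Every family below consists of fragments with at most~$p$ vertices.

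\begin{definition}[Representation]
Let~$P$ be a set of Steiner vertices. A \emph{$(P,b)$-context} is a fragment~$Y$ with~$P\subseteq V(Y)$ and~$|V(Y)|\le b$. A subfamily~$\cR\subseteq\cF$ \emph{serves}~$Y$ if, for every~$X\in\cF$ that fits~$Y$ over~$P$, some~$X'\in\cR$ fits~$Y$ over~$P$ and satisfies~$\cost(X'\cup Y)\le\cost(X\cup Y)$. It \emph{$(P,b)$-represents}~$\cF$ if it serves every $(P,b)$-context.
\end{definition}

Representation is transitive. Moreover, if~$\cR$ represents a subfamily~$\cF'\subseteq\cF$, then~$(\cF\setminus\cF')\cup\cR$ represents~$\cF$. We call a family \emph{$P$-disjoint} if no vertex outside~$P$ lies in two of its members.

\subsection{Choosing a core}

Put~$\ell=h^2+h$ and~$\alpha=8p(\ell+2)\rho$, so that~$\alpha=2^{\Oh(ph^2)}$. The following lemma is the main step. It shrinks a disjoint family for all contexts that avoid an exceptional set, and the size of this set does not depend on the size of the family.

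\begin{lemma}\label{lem:marking}
There is a computable integer~$\zeta=2^{\Oh(ph^5)}$, depending only on~$p$ and~$h$, with the following property. Let~$|P|\le2p$, let~$\theta\ge4h$ be an integer, and let~$\cF$ be a $P$-disjoint family of~$m=\alpha\theta$ fragments. In time~$2^{\Oh(p^2h^5)}\poly(m,n)$ we can compute a set~$Z$ of free vertices and a subfamily~$\cR\subseteq\cF$ such that:
\begin{itemize}
\item $|Z|\le\zeta$ and~$|\cR|\le m/4+\zeta$, and
\item $\cR$ serves every $(P,2p)$-context that avoids~$Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let~$W$ be the set of free vertices that occur in~$\cF$, so~$|W|\le p\alpha\theta$. Call a cluster \emph{popular} if it avoids~$P$ and is touched by at least~$\theta$ vertices of~$W$. Let the core~$Q$ consist of~$P$, one arbitrary terminal, and one vertex from each minimal popular cluster. Every popular cluster meets~$Q$. Hence every cell is touched by fewer than~$\theta$ vertices of~$W$.

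\begin{claim}\label{claim:core}
We have~$|Q|\le\kappa$, where~$\kappa=2p+1+h^2(2p\alpha)^{2h}$.
\end{claim}
\begin{claimproof}
We count as K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} do. For each minimal popular cluster, at least~$(\theta-2h)^{2h}\ge(\theta/2)^{2h}$ sequences of~$2h$ distinct vertices of~$W$ consist of vertices that touch it. These clusters are pairwise disjoint, so by \cref{obs:common} each sequence is counted fewer than~$h^2$ times. There are at most~$(p\alpha\theta)^{2h}$ sequences in total.
\end{claimproof}

\begin{claim}\label{claim:heavy}
There are at most~$2h\kappa^{h^2}$ heavy vertices.
\end{claim}
\begin{claimproof}
For a heavy vertex, take clusters~$C_1,\dots,C_{h^2}$ as in the definition and choose~$q_i\in C_i\cap Q$. Let~$D_i$ be the largest cluster that contains~$q_i$ and avoids~$P\cup\{q_j:j\ne i\}$. It contains~$C_i$, so the heavy vertex touches it. No two of the clusters~$D_i$ are nested, so they are pairwise disjoint. They depend only on the sequence~$(q_1,\dots,q_{h^2})$. By \cref{obs:common}, each sequence arises from fewer than~$2h$ heavy vertices.
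\end{claimproof}

Call a free vertex of~$G$ a \emph{hub} if it shares a cell with at least~$(\ell+1)\theta$ vertices of~$W$.

\begin{claim}\label{claim:hubs}
There are at most~$\sigma(p\alpha)^\ell$ hubs, where~$\sigma=2h\cdot\ell!\,(h2^\ell)^\ell$.
\end{claim}
\begin{claimproof}
A sequence~$(s_1,\dots,s_\ell)$ of distinct vertices of~$W\setminus\{y\}$ is \emph{good} for a hub~$y$ if there are distinct cells~$C_1,\dots,C_\ell$ such that both~$y$ and~$s_i$ touch~$C_i$. We can build good sequences greedily. At step~$i$ we exclude~$y$ and the vertices that touch one of~$C_1,\dots,C_{i-1}$. This excludes at most~$\ell\theta$ vertices of~$W$. At least~$\theta$ vertices that share a cell with~$y$ remain, and for each of them that cell is new. So every hub has at least~$\theta^\ell$ good sequences. There are at most~$(p\alpha\theta)^\ell$ sequences, so it suffices to show that each is good for at most~$\sigma$ hubs.

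Suppose that~$(s_1,\dots,s_\ell)$ is good for more than~$\sigma$ hubs. For each such hub~$y$, fix cells~$C^y_1,\dots,C^y_\ell$ that witness this. By \cref{obs:common}, fewer than~$2h$ hubs have the same set of cells. We therefore obtain more than~$\ell!\,(h2^\ell)^\ell$ distinct sets of~$\ell$ cells, and the sets of some~$h2^\ell$ hubs form a sunflower.

As~$h2^\ell\ge2h$, \cref{obs:common} shows that the kernel has fewer than~$h^2$ cells. For each of these hubs~$y$, the set~$I_y$ of indices~$i$ with~$C^y_i$ outside the kernel thus has at least~$h$ elements. By the pigeonhole principle, some~$h$ of the hubs have the same set~$I_y$. Choose~$h$ indices from it. For the chosen hubs~$y$ and indices~$i$, the~$h^2$ cells~$C^y_i$ are distinct and hence disjoint. Together with these hubs and the vertices~$s_i$, they form a linked biclique of order~$h$, a contradiction.
\end{claimproof}

Let~$Z$ consist of all heavy vertices and all hubs, and put~$\zeta=2h\kappa^{h^2}+\sigma(p\alpha)^\ell$. We have~$\kappa=2^{\Oh(ph^3)}$, so~$\zeta=2^{\Oh(ph^5)}$.

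We now construct~$\cR$. First move into~$\cR$ the members of~$\cF$ that meet~$Z$. There are at most~$\zeta$ of them, and all remaining members are light. Then perform~$\lambda=2p(\ell+2)\theta$ rounds. In each round, list all sketches of all fragments not yet in~$\cR$, recording for each entry the fragment it comes from. Apply the selection of \cref{lem:rank} to this list, and move the fragments of the selected entries into~$\cR$. The rounds add at most~$\lambda\rho=m/4$ fragments. The number of sketches of a fragment and the number of forests~$M$ are both~$\kappa^{\Oh(r)}=2^{\Oh(p^2h^5)}$. Each value of~$\mu$ is a minimum spanning tree computation. This gives the running time.

\begin{claim}\label{claim:serves}
The family~$\cR$ serves every $(P,2p)$-context~$Y$ that avoids~$Z$.
\end{claim}
\begin{claimproof}
Let~$X\in\cF\setminus\cR$ fit~$Y$. Both fragments are light. By \cref{lem:sketch}, there are sketches~$(L,c)$ of~$X$ and~$(M,c')$ of~$Y$, with~$L$ and~$M$ compatible, such that
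\[
\est(X,Y)=\gamma+c+c'+\mu(L\cup M).
\]
The sketch~$(L,c)$ is on the list in every round. So round~$i$ selects for~$M$ a sketch~$(L_i,c_i)$ of some fragment~$X_i$ with~$c_i+\mu(L_i\cup M)\le c+\mu(L\cup M)$. The fragments~$X_1,\dots,X_\lambda$ are distinct members of~$\cR$.

Say that a free vertex~$y$ of~$Y$ \emph{spoils} a fragment if that fragment contains~$y$ or a free vertex that shares a cell with~$y$. Since~$y$ is not a hub and~$\cF$ is $P$-disjoint, $y$ spoils at most~$(\ell+1)\theta$ members of~$\cF$. In total at most~$2p(\ell+1)\theta<\lambda$ members are spoiled, so some~$X_i$ is not. This~$X_i$ fits~$Y$, and \cref{lem:estimate,lem:sketch} give
\[
\cost(X_i\cup Y)=\est(X_i,Y)\le\gamma+c_i+c'+\mu(L_i\cup M)\le\est(X,Y)\le\cost(X\cup Y).
\]
So~$X_i$ can replace~$X$.
\end{claimproof}

This completes the proof of \cref{lem:marking}.
\end{proof}

\subsection{Reducing a family}

To handle a context that contains an exceptional vertex, we pin that vertex and recurse. A context has at most~$2p$ vertices, which bounds the depth of the recursion. For~$0\le j\le2p$ put
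\[
m_j=\alpha(4h\zeta)^{j+1},\qquad\text{so that}\qquad m_j\le m_{2p}=2^{\Oh(p^2h^5)}.
\]

\begin{lemma}\label{lem:disjoint}
Let~$|P|=2p-j$ with~$j\ge0$, and let~$\cF$ be $P$-disjoint. In time~$2^{\Oh(p^3h^5)}\poly(|\cF|,n)$ we can compute a subfamily of fewer than~$m_j$ fragments that $(P,2p)$-represents~$\cF$.
\end{lemma}
\begin{proof}
We use induction on~$j$. While~$|\cF|\ge m_j$, take a subfamily~$\cF'$ of exactly~$m_j$ fragments and apply \cref{lem:marking} to it, obtaining~$Z$ and~$\cR$. If~$j>0$, then for each~$y\in Z$ we recursively compute a family~$\cR_y$ that $(P\cup\{y\},2p)$-represents~$\{X\in\cF':y\notin V(X)\}$. Let~$\cR'$ be the union of~$\cR$ and these families.

We check that~$\cR'$ $(P,2p)$-represents~$\cF'$. A context that avoids~$Z$ is served by~$\cR$. Now let~$Y$ be a context that contains some~$y\in Z$. Then~$j>0$, and~$Y$ is a $(P\cup\{y\},2p)$-context. If~$X\in\cF'$ fits~$Y$ over~$P$, then~$X$ avoids~$y$. So some~$X'\in\cR_y$ fits~$Y$ over~$P\cup\{y\}$ and has~$\cost(X'\cup Y)\le\cost(X\cup Y)$. As~$X'$ avoids~$y$, it also fits~$Y$ over~$P$.

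The families~$\cR_y$ have at most~$\zeta m_{j-1}\le m_j/4$ members in total, and~$\zeta\le m_j/4$. Hence~$|\cR'|\le3m_j/4$, and replacing~$\cF'$ by~$\cR'$ makes~$\cF$ smaller.

Every recursive call receives at most~$m_{2p}$ fragments, so it makes at most~$\zeta m_{2p}$ further calls. The depth is at most~$2p$. Thus one iteration at the top level leads to~$2^{\Oh(p^3h^5)}$ applications of \cref{lem:marking}.
\end{proof}

The sunflower lemma removes the assumption of disjointness.

\begin{lemma}\label{lem:represent}
Let~$\cF$ be a family of fragments that all contain a vertex~$v$ and all have the same number of vertices. In time~$2^{\Oh(p^3h^5)}\poly(|\cF|,n)$ we can compute a subfamily of size~$2^{\Oh(p^3h^5)}$ that $(\{v\},p)$-represents~$\cF$.
\end{lemma}
\begin{proof}
At most~$2^{p^2}$ fragments have the same vertex set. So while~$|\cF|>2^{p^2}p!\,(m_{2p})^p$, we can find a subfamily~$\cF'$ of~$m_{2p}$ fragments whose vertex sets form a sunflower. Its kernel~$P$ contains~$v$ and has at most~$p$ vertices, and~$\cF'$ is $P$-disjoint. \cref{lem:disjoint} gives a smaller family~$\cR$ that $(P,2p)$-represents~$\cF'$.

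It remains to show that~$\cR$ also $(\{v\},p)$-represents~$\cF'$, for then we can replace~$\cF'$ by~$\cR$ and repeat. Let~$X\in\cF'$ fit a $(\{v\},p)$-context~$Y$ over~$\{v\}$. Since~$P\subseteq V(X)$, we have~$P\cap V(Y)=\{v\}$. Add the other vertices of~$P$ to~$Y$ as isolated vertices. The result is a $(P,2p)$-context~$Y'$, which~$X$ fits over~$P$. So some~$X'\in\cR$ fits~$Y'$ over~$P$ and has~$\cost(X'\cup Y')\le\cost(X\cup Y')$. Both~$X$ and~$X'$ contain~$P$, so~$X\cup Y'=X\cup Y$ and~$X'\cup Y'=X'\cup Y$. Finally, $V(X')\cap V(Y)\subseteq P\cap V(Y)=\{v\}$.
\end{proof}

\section{FPT algorithm parameterized by the number of Steiner vertices}\label{sec:algorithm}

We now assemble fragments by dynamic programming, and apply \cref{lem:represent} after each step.

\thmmain*
\begin{proof}
The case~$p=0$ is the minimum spanning tree problem, so let~$p\ge1$. Assume for now that~$h$ is known.

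Let~$X_1$ and~$X_2$ be vertex-disjoint fragments with~$v\in V(X_1)$ and~$u\in V(X_2)$. Their \emph{join at~$(v,u)$} is~$X_1\cup X_2$, together with the edge~$vu$ if it exists in~$G$. For each Steiner vertex~$v$, let~$\cA(v,1)$ contain only the fragment with the single vertex~$v$. For~$2\le i\le p$, let~$\cA(v,i)$ contain the joins at~$(v,u)$ of all vertex-disjoint~$X_1\in\cA(v,j)$ and~$X_2\in\cA(u,i-j)$, over all~$u$ and all~$j\in[i-1]$.

The algorithm computes tables~$\cT(v,i)$ by the same recurrence, with one change. After forming the joins for~$(v,i)$ from the earlier tables, it keeps only the subfamily given by \cref{lem:represent}. There are at most~$pn$ tables, and each is formed from~$2^{\Oh(p^3h^5)}n$ joins. So the computation takes the stated time.

\begin{claim}\label{claim:dp}
Let~$X\in\cA(v,i)$, and let~$Y$ be a fragment with~$V(X)\cap V(Y)=\{v\}$ and~$|V(X\cup Y)|\le p$. Then some~$X'\in\cT(v,i)$ satisfies~$V(X')\cap V(Y)=\{v\}$ and~$\cost(X'\cup Y)\le\cost(X\cup Y)$.
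\end{claim}
\begin{claimproof}
We use induction on~$i$. The case~$i=1$ is trivial. Let~$X$ be the join at~$(v,u)$ of~$X_1\in\cA(v,j)$ and~$X_2\in\cA(u,i-j)$, and write~$J=G[\{u,v\}]$.

The fragment~$Y\cup X_1\cup J$ meets~$X_2$ exactly in~$u$. By induction we can replace~$X_2$, without increasing the cost, by some~$X_2'\in\cT(u,i-j)$ that also meets it exactly in~$u$. The total number of vertices stays the same. Now~$Y\cup X_2'\cup J$ meets~$X_1$ exactly in~$v$, so we can replace~$X_1$ by some~$X_1'\in\cT(v,j)$ in the same way.

The fragments~$X_1'$ and~$X_2'$ are vertex-disjoint, so the algorithm forms their join at~$(v,u)$. This join meets~$Y$ exactly in~$v$. As~$Y$ is a $(\{v\},p)$-context, the claim follows from \cref{lem:represent}.
\end{claimproof}

The algorithm takes a cheapest fragment~$X$ among the empty fragment and the members of all tables. If~$\cost(X)<\Omega$, it returns a minimum spanning tree of~$G\langle X\rangle$. Otherwise it reports that there is no solution.

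To see that this is correct, let~$T$ be an optimal solution with~$i$ Steiner vertices. If~$i=0$, the empty fragment is optimal. Otherwise extend the forest~$T-K$ to a tree on the same vertex set by adding arbitrary pairs, and root this tree at a vertex~$v$. Splitting it recursively at an edge incident with the root shows that some~$X\in\cA(v,i)$ has~$T-K$ as a spanning subgraph. Then~$\cost(X)\le w(T)$. Apply \cref{claim:dp} with~$Y$ the single vertex~$v$. It gives a member of~$\cT(v,i)$ of cost at most~$w(T)$.

Finally, we used the absence of linked bicliques only for the bounds~$|Q|\le\kappa$ and~$|Z|\le\zeta$ in \cref{lem:marking}. If~$h$ is unknown, we try~$h=1,2,\dots$ and abandon a run as soon as one of these bounds fails. Any run that finishes is correct, and the run with the true value of~$h$ finishes.
\end{proof}

\corclasses*
\begin{proof}
A linked biclique of order~$h$ contains a subdivision of the complete bipartite graph with~$h$ vertices on each side. For~$h=t^2$ this contains a subdivision of the complete graph on~$t$ vertices: take~$t$ vertices on one side, and connect each pair of them through its own vertex on the other side. So \cref{thm:main} applies with~$h\le t^2$.
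\end{proof}

\section{Hardness results}\label{sec:hardness}

\subsection{Digraphs of bounded degree}

In an arborescence, a Steiner vertex cannot supply the incoming arc of one of its own ancestors. We use this restriction to compare positions along directed paths of terminals.

\thmdirected*
\begin{proof}
We reduce from \textsc{Multicolored Clique}, which is W[1]-hard for the parameter~$k$~\cite{book}. Its input is a graph with independent vertex classes~$V_1,\dots,V_k$, and it asks for a clique with one vertex from each class. We may assume that~$k\ge2$ and that each class is a copy of~$[\nu]$. Put~$p=2k+\binom k2$ and~$\Delta=k\nu+1$.

The Steiner vertices form groups~$1,\dots,p$. The first~$2k$ are \emph{probe groups}, labeled~$(i,+)$ and~$(i,-)$ for~$i\in[k]$. The others are \emph{edge groups}, one for each pair of classes. Each group~$g$ has a directed cycle~$R_g$ of terminals, and every Steiner vertex of the group has one arc into~$R_g$. Let~$R_0$ consist of the root. We make the cycles long enough that each arc entering or leaving a cycle has its own endpoint on it. All arcs have weight zero unless stated otherwise.

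Each probe group~$g=(i,\pm)$ has a \emph{track}, which is a directed path of terminals with one \emph{block} for each~$x\in V_i$. The block of~$x$ consists of a vertex called its \emph{tap}, followed by one \emph{slot} for each edge incident with~$x$. The blocks appear in the order~$1,\dots,\nu$ on track~$(i,+)$ and in the order~$\nu,\dots,1$ on track~$(i,-)$. One arc leads from~$R_{g-1}$ to the first vertex of the track. This arc and all arcs of the track have weight~$\Delta$. The group has one Steiner vertex for each~$x\in V_i$. Its only incoming arc comes from the tap of~$x$, and has weight~$\nu-x$ in group~$(i,+)$ and weight~$x$ in group~$(i,-)$.

The edge group~$g$ of~$V_i$ and~$V_j$ has one Steiner vertex for each edge~$e$ between these classes. It has one incoming arc, from~$R_{g-1}$. It also has an arc to each of the four slots of~$e$, which lie on the tracks~$(i,\pm)$ and~$(j,\pm)$. We call these four arcs \emph{shortcuts}.

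Each vertex is incident with at most six arcs. Let~$N$ be the number of track vertices. We claim that there is a multicolored clique exactly if there is a solution of weight at most
\[
\beta=\Delta\Bigl(N-4\tbinom k2\Bigr)+k\nu.
\]

Given a clique, choose the Steiner vertices of its vertices and edges, together with all their arcs. Traverse each cycle~$R_g$ from the vertex at which it is entered. Enter each track vertex by its arc of weight~$\Delta$, unless a chosen shortcut enters it. On each track the chosen shortcuts end after the chosen tap. So the root reaches the chosen vertices of the groups~$1,\dots,p$ in turn, and then it reaches all terminals. Every vertex other than the root has exactly one incoming arc. We thus have an arborescence, and its weight is~$\beta$.

Conversely, consider a solution of weight at most~$\beta$. It must enter each cycle~$R_g$, so it contains exactly one Steiner vertex~$s_g$ from each group. All vertices of~$R_g$ are descendants of~$s_g$. Since~$\Delta>k\nu$, the solution uses all~$4\binom k2$ shortcuts of its Steiner vertices.

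\begin{claim}
On the track of each probe group~$g$, all shortcuts of the solution end after the tap of~$s_g$.
\end{claim}
\begin{claimproof}
Suppose not, and let~$g$ be the last probe group for which this fails. Following parents from~$s_g$, we move backward along the track until we leave it by a shortcut. So~$s_g$ is a proper descendant of~$s_{g'}$ for some edge group~$g'>g$. For every group~$f>g$, however, following parents from~$s_f$ leads to~$R_{f-1}$ and hence to~$s_{f-1}$. So~$s_{g'}$ is a descendant of~$s_g$, a contradiction.
\end{claimproof}

Let~$x_i$ and~$x_i'$ be the vertices of~$V_i$ chosen in the groups~$(i,+)$ and~$(i,-)$. By the claim, if a chosen edge has an end~$a\in V_i$, then~$x_i\le a\le x_i'$. The arcs into these two probe vertices therefore have total weight~$\nu-x_i+x_i'\ge\nu$. The budget leaves only~$k\nu$ for all such arcs, so~$x_i=x_i'$ for every~$i$. Hence the chosen edges form a clique on~$x_1,\dots,x_k$.
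\end{proof}

\subsection{Degenerate graphs}

In \cref{cor:classes}, an excluded topological minor cannot be weakened to bounded degeneracy, even if the terminals are independent. The reduction is the standard encoding of a partial covering problem. Bhore et al.~\cite{BKMO} use a geometric version of it.

\begin{proposition}\label{prop:degenerate}
\textsc{$p$-Steiner Tree} is W[1]-hard on $3$-degenerate graphs with weights in~$\{0,1\}$ in which the terminals form an independent set.
\end{proposition}
\begin{proof}
It is W[1]-hard, for the parameter~$k$, to decide whether at most~$k$ vertices of a graph~$H$ cover a given number of its edges~\cite{GNW}. We may assume that~$H$ has an edge. Create a Steiner vertex for each vertex of~$H$ and a terminal for each edge of~$H$, and join incident pairs by edges of weight zero. Add a Steiner vertex~$c$, joined to these terminals with weight one and to the other Steiner vertices with weight zero. Finally, attach a new terminal to~$c$ with weight zero, and put~$p=k+1$.

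The terminals are independent and have degree at most three, and deleting them leaves a star. So the graph is $3$-degenerate. Every solution contains~$c$. If its other Steiner vertices form the set~$S$, then its least possible weight is the number of edges of~$H$ not covered by~$S$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

With an excluded topological minor, \textsc{Steiner Tree} remains FPT for the number of Steiner vertices when we add edge weights, whereas its directed version becomes W[1]-hard. The undirected algorithm uses no structure theory of sparse graphs, only the absence of a large linked biclique.

We did not optimize the dependence on~$p$. The unweighted problem has single-exponential algorithms~\cite{Jones}. Can weighted planar instances be solved in time~$2^{\Oh(p)}\poly(n)$, or at least in time~$2^{\Oh(p\log p)}\poly(n)$? Does the polynomial kernel of Such\'y~\cite{Suchy} have a weighted counterpart?

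The digraphs built in the proof of \cref{thm:directed} have bounded degree, but they can contain large clique minors. We leave open whether the weighted directed problem is FPT on planar digraphs.

\end{document}
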